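# Two inequivalent two-component Tomonaga-Luttinger liquids in the spin-1/2 antiferromagnetic zigzag ladder

Claude

*Autonomous unpublished manuscript*

**Abstract.** The magnetic phase diagram of the spin-1/2 antiferromagnetic $J_1$-$J_2$ chain contains two regions of two-component Tomonaga-Luttinger liquid (TLL2), one below saturation and one above the dimer phase. They have been assigned to a single phase. We derive their low-energy theories from the dilute gases of magnons and spinons, respectively, and show that they are different phases. They are separated by a discrete invariant, which cannot change within a liquid that has spin-rotation symmetry about the field, translation symmetry and reflection symmetry. The low-field liquid has exactly staggered power-law terms in its transverse-spin and dimer correlations, and cannot be described by two Fermi seas of Jordan-Wigner fermions. For the high-field liquid we obtain all exponents and the leading longitudinal amplitudes in closed form in the saturation limit. They depend on a scattering phase that the usual two-boson description omits. This phase accounts for the unexplained ordering of Friedel peaks in published numerical data. We also find universal exponents at the Lifshitz points of both liquids.

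## I. Introduction

Competing exchange interactions often give the excitations of a quantum magnet a dispersion with two minima. When a magnetic field closes the gap, both minima can be populated, and in one dimension a liquid with two gapless modes may form. The simplest example is the spin-1/2 zigzag ladder,

$$
\mathcal H=J_1\sum_l \mathbf s_l\cdot\mathbf s_{l+1}+J_2\sum_l \mathbf s_l\cdot\mathbf s_{l+2}-h\sum_l s^z_l ,\qquad J_1,J_2>0 . \tag{1}
$$

Its two-component regions were first recognized through cusps in the magnetization $M$ [1]. Hikihara, Momoi, Furusaki and Kawamura [2] determined the phase diagram with the density-matrix renormalization group (DMRG) and identified four gapless phases: TLL1, SDW$_2$, vector chiral and TLL2. Their TLL2 phase covers a high-field and a low-field region. They constructed a theory of the former from two Fermi seas of Jordan-Wigner fermions and used it to interpret data in both. Its exponents depend on an undetermined $2\times2$ matrix $A$. The Friedel peak at the basic wavenumber $2k_s$ was missing from the data, although the higher harmonic $4k_l-2k_s$ was visible.

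Other analytical work has concentrated on the competition between TLL2 and vector chiral order near saturation, using a two-component Bose gas [3,4] or a dilute Fermi gas [5]. Rahmani, Feiguin and Batista [6] found that on a fine-tuned line of an anisotropic chain the two magnon species decouple and acquire a mutual statistical angle. To our knowledge, the TLL2 exponents of model (1) have not been calculated, and no separate theory has been given for the low-field region.

In this paper we show that the two regions are different phases, and we solve the high-field one in the saturation limit. We adapt the factorization of strongly repulsive one-dimensional gases into free fermions and a spin chain [7,8]. We also use the idea that symmetry quantum numbers of scaling operators can distinguish critical phases with equal central charge [9,10]. The derivations consist of a controlled low-density expansion and standard TLL theory; they are not mathematical proofs for the infinite chain.

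Section II summarizes the results. Section III derives the spectrum of a dilute gas with two dispersion minima, which we call valleys. Sections IV and V apply it to the two regions, and Sec. VI shows that they are inequivalent. Section VII discusses the consequences.

## II. Phase diagram

We find that the TLL2 phase of Ref. [2] must be divided in two, which raises the number of identified gapless phases from four to five.

*TLL2$_{\rm m}$ phase.* This magnon liquid borders the fully polarized phase. All its soft modes with $\delta S^z=\pm1$ have incommensurate wavenumbers. As $M\to1/2$,

$$
A\to\begin{pmatrix}\beta&1-\beta\\ \sqrt{\eta/2}&-\sqrt{\eta/2}\end{pmatrix}, \tag{2}
$$

where $\eta$ and $\beta$ are the elementary functions of $J_2/J_1$ in Eq. (20). In this limit the dominant correlation is transverse for $J_2/J_1<0.356$ and longitudinal above that value.

*TLL2$_{\rm s}$ phase.* This spinon liquid borders the dimer phase. Its transverse-spin and dimer correlations contain the terms $(-1)^r r^{-x_\perp}$ and $(-1)^r r^{-x_{\rm d}}$, whose wavenumber stays at $\pi$ as $M$ varies. The longitudinal correlation dominates as $M\to0$.

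The high-field results follow from Eq. (1) alone. For the low-field region we take two inputs from earlier numerical work. Both also underlie the discussion in Ref. [2].

1. The lowest magnetic excitations of the dimer phase are deconfined spinons, whose dispersion has two minima for $J_2/J_1>(J_2/J_1)_{\rm L}\simeq0.54$ [11–14].
2. For a range of couplings, which includes $J_2/J_1=0.6$, the two-component region extends down to $M\to0$ [2].

We exclude fine-tuned couplings, such as those with a scattering resonance at threshold or an accidentally commensurate wavenumber.

## III. Dilute two-valley gas

### A. Magnons and spinons

Consider $N$ particles at positions $y_1<\dots<y_N$ on a ring whose length $L$ is a multiple of four, and let $n=N/L$. The dispersion has minima at $k_c+\sigma Q$, with $\sigma=\pm1$:

$$
\varepsilon(k_c+\sigma Q+p)=\text{const}+\frac{p^2}{2m}+\sigma\gamma p^3+O(p^4). \tag{3}
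$$

For magnons, $n=\rho\equiv\frac12-M$, $k_c=\pi$, $\cos Q=J_1/4J_2$ and $1/m=4J_2\sin^2Q$. Their interaction is a hard core plus a repulsion, so no bound state lies below threshold.

For spinons, $n=2M$ and $k_c=\pi/2$. A spinon is an up spin separating the two dimer patterns. We orient all singlets in the same direction around the ring, so that translations permute the basis states without signs. Dressed spinons have the same symmetry properties throughout the dimer phase. Two consecutive spinons enclose a whole number of dimers, and therefore

$$
N\ \text{is even},\qquad y_{j+1}-y_j\ \text{is odd}. \tag{4}
$$

This constraint is the origin of the difference between the two liquids.

### B. Pseudospin Hamiltonian

When the particles are far apart, a low-energy state has the form

$$
\Psi=\sum_{\{\sigma\}}\exp\Big[i\sum_j(k_c+\sigma_jQ)y_j\Big]F_{\sigma_1\dots\sigma_N}(y), \tag{5}
$$

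with slowly varying $F$. For two particles at threshold, $F$ is linear in $r=y_2-y_1$ outside the interaction range. Extrapolating it to $r=0$ defines a matrix $a$ of scattering lengths,

$$
F(0)=-a\,F'(0). \tag{6}
$$

Momentum conservation implies that $a$ conserves $\sigma_1+\sigma_2$. Reflection maps $(\sigma_1,\sigma_2)$ to $(-\sigma_2,-\sigma_1)$, and complex conjugation maps it to $(-\sigma_1,-\sigma_2)$. Hence

$$
\begin{aligned}
a_{++,++}&=a_{--,--}=a_\parallel,\\
a_{+-,+-}&=a_{-+,-+}^*=a_0+ia_1,\\
a_{-+,+-}&=a_{+-,-+}^*=-a_\perp e^{2\pi i\beta},
\end{aligned} \tag{7}
$$

with real parameters, $a_\perp>0$ and $|\beta|\le\frac12$. For spinons, translation by one site shows that $a$ does not depend on the parity of $y_1$.

Gradients of $F$ are of order $n$. At leading order, Eq. (6) therefore makes $F$ vanish at contact, and $F=\Phi(y)\varphi(\sigma)$. Here $\Phi$ is a state of free spinless fermions, and the valley wave function $\varphi$ is arbitrary.

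The next order lifts this degeneracy. The correction to $F$ has the boundary value $-(\partial_r\Phi)\,a^{(j,j+1)}\varphi$ at $y_j=y_{j+1}$. We project its Schrödinger equation on $\Phi$ and use Green's identity. This gives an eigenvalue problem for $\varphi$ with the Hamiltonian

$$
H_\tau=\frac1m\sum_j\Big(\int_{y_j=y_{j+1}}|\partial_r\Phi|^2\Big)a^{(j,j+1)}
=\frac{\pi^2n^3}{3m}\sum_j a^{(j,j+1)}. \tag{8}
$$

The last step uses the short-distance pair density $\pi^2n^4r^2/3$ of the Fermi sea.

The cubic term in Eq. (3) is of the same order but does not contribute. By cyclic symmetry $\langle p_j^3\rangle$ is independent of $j$, and it vanishes in a Fermi sea at rest. The $a_1$ term is proportional to $\sigma_j-\sigma_{j+1}$ and cancels in the sum over bonds.

We remove the phase in Eq. (7) by writing $\varphi=\exp(i\pi\beta\sum_j j\sigma_j)\chi$. In terms of spin-1/2 operators with $\tau^z_j=\sigma_j/2$, and up to a constant,

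$$
H_\tau=\frac{2\pi^2a_\perp n^3}{3m}\sum_j\left(-\tau^x_j\tau^x_{j+1}-\tau^y_j\tau^y_{j+1}+\Delta\,\tau^z_j\tau^z_{j+1}\right),
\qquad
\Delta=\frac{a_\parallel-a_0}{a_\perp}. \tag{9}
$$

For $\Delta<-1$ the pseudospins are polarized, which is the vector chiral phase. For $\Delta>1$ they are gapped. The two-component liquid corresponds to $|\Delta|<1$, where we write $\Delta=-\cos\pi\eta$ with $0<\eta<1$. Its velocities are

$$
v_+=\frac{\pi n}{m},\qquad v_-=\frac{\pi^2a_\perp n^2\sin\pi\eta}{3m(1-\eta)}. \tag{10}
$$

### C. Spectrum on a ring

Neither $\beta$ nor the constraint (4) appears in Eq. (9). Both enter through the periodicity condition $\Psi(y_2,\dots,y_N,y_1+L)=\Psi(y_1,\dots,y_N)$.

The low-energy spectrum consists of towers of sound excitations. The bottom state of a tower has

$$
F=\zeta^{y_1}\,e^{ip\sum_jy_j}\prod_{i<j}\sin\frac{\pi(y_j-y_i)}{L}\;e^{i\pi\beta\sum_jj\sigma_j}\chi(\sigma). \tag{11}
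$$

For magnons $\zeta=1$. For spinons, configurations with even and odd $y_1$ are not connected by local hopping, so both $\zeta=1$ and $\zeta=-1$ occur.

The product of sines is invariant under cyclic relabeling, and $\zeta^{y_2}=\zeta\,\zeta^{y_1}$ by Eq. (4). With $D=\sum_j\sigma_j$ and $\Theta=QL+\pi\beta N$, periodicity reads

$$
\zeta\,e^{ipL-i\pi\beta D}\,e^{i\Theta\sigma_1}\chi(\sigma_2,\dots,\sigma_N,\sigma_1)=\chi(\sigma_1,\dots,\sigma_N). \tag{12}
$$

For an integer $w$, set $\vartheta=(\pi w-\Theta)/N$ and $\chi=\exp(i\vartheta\sum_jj\sigma_j)\chi_w$. Then $\chi_w$ is a state of a periodic XXZ ring with hopping phase $2\vartheta$ per bond. The state that continues the ground state at fixed $D$ is translation invariant. Its excitation energy is [15]

$$
\frac{\pi v_-}{L}\left[\frac{\eta D^2}{4}+\frac{(w-\Theta/\pi)^2}{\eta}\right].
$$

Inserting this state into Eq. (12) gives

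$$
pL=\pi(I+\beta D)+\vartheta D,\qquad I\in\mathbb Z,\qquad (-1)^{I-w}=\zeta , \tag{13}
$$

where $\vartheta D=O(1/N)$.

Now put $N=N_0+\delta N$ with $N_0$ even. We choose reference rings on which $QL+\pi\beta N_0$ tends to zero modulo $2\pi$. A remainder would only express the mismatch between $L$ and an incommensurate wavenumber.

The fermion energy is $\pi^2N(N^2-1)/6mL^2+Np^2/2m$. We add the pseudospin energy and subtract the chemical-potential term. The tower $(\delta N,D,I,w)$ then has energy $(\pi/L)(v_+x_++v_-x_-)$ and momentum $k$, where

$$
\begin{aligned}
x_+&=\tfrac12\left[\delta N^2+(I+\beta D)^2\right],\\
x_-&=\frac{\eta D^2}{4}+\frac{(w-\beta\,\delta N)^2}{\eta},\\
k&=k_c\,\delta N+QD+\pi n(I+\beta D)+\pi(I-w).
\end{aligned} \tag{14}
$$

Since $D\equiv N$ modulo 2, Eqs. (4) and (13) give the selection rules

$$
\begin{aligned}
\text{magnons:}&\quad D\equiv\delta N,\ \ I\equiv w \pmod 2, &\delta S^z&=-\delta N;\\
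\text{spinons:}&\quad \delta N,\,D\ \text{even},\ \ I,\,w\ \text{arbitrary}, &\delta S^z&=\delta N/2 .
\end{aligned} \tag{15}
$$

By the standard relation between finite-size spectra and correlations [16], each tower contributes a term $e^{ikr}r^{-x}$, with $x=x_++x_-$, to equal-time correlation functions of matching symmetry.

These exponents become exact as $n\to0$. The omitted terms change the parameters of each mode by relative amounts that vanish with $n$. They also couple the two modes bilinearly with a strength $g=O(v_-)$. This gives a mixing angle $g/v_+=O(n)$ and a relative change $g^2/v_+v_-=O(n)$ in the slow mode. The only neutral towers with $k=0$ are $(0,0,0,w)$ with even $w$. For $w\ne0$ their scaling dimension is at least $2/\eta>2$, so they are irrelevant and the liquid is stable.

## IV. High-field TLL2 phase

### A. Two-magnon scattering

Let $c=\cos Q=J_1/4J_2$ and $s=\sin Q$. We measure momenta from $\pi$ and energies in units of $J_2$. A two-magnon state $e^{iK(y_1+y_2)/2}f(r)$ at threshold satisfies, for $r\ge3$,

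$$
\cos K\,[f(r+2)+f(r-2)]-4c\cos\tfrac K2\,[f(r+1)+f(r-1)]+2(1+2c^2)f(r)=0. \tag{16}
$$

At $r=1$ and $r=2$ there are interaction energies $4c$ and $1$. In addition, the hop to $r=0$ is forbidden, and the hop to $r=-1$ returns to $r=1$. If the solution of Eq. (16) is continued to $r=0$ and $-1$, these changes are equivalent to

$$
\begin{aligned}
\cos K\,f(0)&=f(2),\\
\cos K\,f(-1)-4c\cos\tfrac K2\,f(0)&=(4c+\cos K)f(1).
\end{aligned} \tag{17}
$$

For opposite valleys, $K=0$, the general solution is

$$
f(1+u)=(U+Vu)\cos Qu+(U'+V'u)\sin Qu .
$$

The first condition gives $U'=-Vc/s$ and $f(0)=cU+sV'$. The second then gives $(1+c)^2U=s^2V$. Define

$$
z=\frac12\left(\frac{1-c}{1+c}+i\,\frac cs\right). \tag{18}
$$

The coefficients of $e^{iQr}$ and $e^{-iQr}$ in $f$ are

$$
\begin{aligned}
F_{-+}&=e^{-iQ}\left[zV+\tfrac12(V-iV')(r-1)\right],\\
F_{+-}&=e^{iQ}\left[z^*V+\tfrac12(V+iV')(r-1)\right].
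\end{aligned}
$$

Since $V=e^{iQ}F'_{-+}+e^{-iQ}F'_{+-}$, Eq. (6) gives $a_{-+,-+}=1-z$ and $a_{-+,+-}=-ze^{-2iQ}$.

For equal valleys, $K=2Q$, the solution without exponential growth is $f(1+u)=u+\alpha+\lambda\xi^u$, with $\xi=(c-s)/(c+s)$. Equations (17) become

$$
-s^2\alpha+\frac{s(1+c^2+cs)}{c+s}\lambda=c^2,\qquad
(1+c)\alpha+(1+c+s)\lambda=\frac1{2c}.
$$

Thus $a_\parallel=1-\alpha$, with

$$
\alpha=\frac{s(1-c+2c^2-4c^3)+c(1+c)(1-2c)}{2cs(1+c)(2-c+s)}. \tag{19}
$$

This scattering length vanishes at $J_1/J_2=0.614$, in agreement with Ref. [4]. From Eqs. (7) and (9) we obtain

$$
-\cos\pi\eta=\Delta=\frac{\operatorname{Re}z-\alpha}{|z|},\qquad 2\pi\beta=\arg z-2Q. \tag{20}
$$

Evaluating Eq. (20) gives $|\Delta|<1$ for $1/4<J_2/J_1<1.116$, which is the range of validity of this section. (The mean-field treatment of Ref. [5] puts the upper end at 1.264.)

Because $0<\arg z<\pi/2$ and $0<Q<\pi/2$, we have $-\frac12<\beta<\frac14$. Moreover, $\operatorname{Im}(ze^{-2iQ})=c(4c-3)/2s$. Hence $\beta$ is negative precisely when $J_2/J_1>1/3$.

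### B. Exponents

In the notation of Ref. [2], the two Fermi wavenumbers are, to first order in $\rho$,

$$
k_l=Q+\pi\beta\rho,\qquad k_s=Q-\pi(1-\beta)\rho . \tag{21}
$$

Equations (14) and (15) give every exponent introduced there.

| Wavenumber | $(\delta N,D,I,w)$ | Exponent |
|---|---|---|
| $2k_l$ | $(0,2,0,0)$ | $x_1=\eta+2\beta^2$ |
| $2k_s$ | $(0,2,-2,0)$ | $x_2=\eta+2(1-\beta)^2$ |
| $k_l-k_s$ | $(0,0,1,\pm1)$ | $x_3=\frac12+1/\eta$ |
| $k_l+k_s$ | $(0,2,-1,\pm1)$ | $x_4=\eta+1/\eta+\frac12(1-2\beta)^2$ |
| $2(k_l-k_s)$ | $(0,0,2,0)$ | $x_5=2$ |
| $4k_l-2k_s$ | $(0,2,2,0)$ | $x_6=\eta+2(1+\beta)^2$ |
| $\pi+k_l$ | $(1,1,0,0)$ | $x_l=x_1(\eta+2)/4\eta$ |
| $\pi+k_s$ | $(1,1,-1,1)$ | $x_s=x_2(\eta+2)/4\eta$ |

All eight agree with the general expressions of Ref. [2] when $A$ is the matrix (2).

The two-boson model proposed there for the dilute limit has $A_{11}=A_{12}$, and therefore $x_1=x_2$. This would require $\beta=\frac12$, which never occurs. Instead, $x_2-x_1=2(1-2\beta)>1$.

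The dominant correlation follows from the same formulas. We have $x_l<x_1$ if and only if $\eta>2/3$. Since $x_1<\eta+\frac12<\frac32$, the other towers are bounded as follows.

- For $|\delta N|=|D|=1$, we have $x\ge x_l$.
- For $|\delta N|=1$ and $|D|\ge3$, we have $x>\frac12+\eta>x_1$.
- For $|\delta N|\ge2$, we have $x\ge2>x_1$.
- Nontrivial neutral towers have $x\ge\frac32$ for $D=0$, $x\ge x_1$ for $|D|=2$, and $x\ge4\eta$ for $|D|\ge4$.

The transverse correlation therefore dominates exactly when $\eta>2/3$, that is, when $\Delta>\frac12$. By Eq. (20), this means $J_2/J_1<0.356$.

### C. Amplitudes

The longitudinal correlation can also be computed directly from Eqs. (5) and (11), which provides a check of Eq. (14). Fix two magnons at $0$ and $r$, and sum $|\Psi|^2$ over the positions of the others. Terms that are off-diagonal in the valley index of a summed magnon oscillate and drop out. For $\rho\to0$ at fixed $\rho r$,

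$$
\langle s^z_0s^z_r\rangle-M^2=-\frac{\sin^2\pi\rho r}{\pi^2r^2}+\sum_{\nu\ge1}P_\nu(r)\,g_\nu\cos(2Qr+2\pi\beta\nu). \tag{22}
$$

Here $g_\nu=4\langle\tau^x_0\tau^x_\nu\rangle$, and $P_\nu(r)$ is the joint density of free fermions at $0$ and $r$ with $\nu-1$ fermions between them.

Let $Z(r)=\langle e^{2\pi i\beta N_r}\rangle$, where $N_r$ is the fermion number in an interval of length $r$. Differentiating with respect to both endpoints gives

$$
\sum_\nu P_\nu(r)e^{2\pi i\beta\nu}=-\frac{Z''(r)}{4\sin^2\pi\beta}. \tag{23}
$$

We use two known asymptotic results. First, for $b=\beta$ and $b=\beta\pm1$, the leading term of $Z$ at wavenumber $2\pi b\rho$ is [17]

$$
[G(1+b)G(1-b)]^2\,(2\pi\rho r)^{-2b^2}e^{2\pi ib\rho r},
$$

where $G$ is the Barnes function. Second, $g_\nu\simeq\mathcal A\,\nu^{-\eta}$, with [18]

$$
\mathcal A=\frac{1}{2(1-\eta)^2}\left[\frac{\Gamma\big(\frac{\eta}{2-2\eta}\big)}{2\sqrt\pi\,\Gamma\big(\frac1{2-2\eta}\big)}\right]^\eta
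\exp\left\{-\int_0^\infty\frac{dt}t\left[\frac{\sinh\eta t}{\sinh t\,\cosh[(1-\eta)t]}-\eta e^{-2t}\right]\right\}.
$$

Powers of $\nu-\rho r$ in the sum are generated by derivatives with respect to $\beta$ and produce only logarithms of $r$. We may therefore replace $\nu^{-\eta}$ by $(\rho r)^{-\eta}$. Using $\pi b/\sin\pi b=\Gamma(1+b)\Gamma(1-b)$ and $G(1+t)=\Gamma(t)G(t)$, we find that the sum in Eq. (22) contributes

$$
\rho^2\mathcal A\sum_{b=\beta,\,\beta\pm1}\frac{[G(2+b)G(2-b)]^2}{(2\pi)^{2b^2}}\;
\frac{\cos[(2Q+2\pi b\rho)r]}{(\rho r)^{\eta+2b^2}} . \tag{24}
$$

This reproduces $x_1$, $x_2$ and $x_6$ and fixes their amplitudes.

### D. Comparison with published numerical results

The following values are evaluations of Eq. (20) and the exponents above. In every row $x_5=2$.

| $J_2/J_1$ | $\eta$ | $\beta$ | $x_1$ | $x_6$ | $x_2$ | $x_3$ | $x_4$ | $x_l$ |
|---|---|---|---|---|---|---|---|---|
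| $\to1/4$ | 1 | 1/4 | 9/8 | 33/8 | 17/8 | 3/2 | 17/8 | 27/32 |
| 0.5 | 0.525 | −1/6 | 0.58 | 1.91 | 3.25 | 2.41 | 3.32 | 0.70 |
| 0.6 | 0.449 | −0.230 | 0.55 | 1.64 | 3.47 | 2.73 | 3.74 | 0.76 |
| 0.9 | 0.258 | −0.335 | 0.48 | 1.14 | 3.82 | 4.38 | 5.53 | 1.06 |

Reference [2] inferred the ordering $x_1<x_5,x_6<x_2,x_3,x_4$ from DMRG data at $J_2/J_1=0.6$ and $0.9$. The table reproduces it at both couplings without adjustable parameters. In particular, $x_2-x_6=-8\beta$. The $2k_s$ oscillation thus decays faster than the harmonic $4k_l-2k_s$ whenever $J_2/J_1>1/3$, which accounts for the missing peak.

At $J_2/J_1=0.6$, extrapolating Eq. (21) to $k_s=0$ gives $M\simeq0.205$. The DMRG boundary to the TLL1 phase lies between $M\simeq0.2$ and $0.25$ [2]. This extrapolation leaves the dilute regime and serves only as a consistency check.

## V. Low-field TLL2 phase

### A. Commensurate correlations

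Inputs 1 and 2 of Sec. II imply that the spinon gas has $|\Delta|<1$. We label its towers by two unrestricted integer vectors, $\mathbf m=(\delta S^z,w)$ and $\mathbf j=(I,D/2)$. Equation (14) becomes

$$
\begin{aligned}
k&=\pi(m_1+m_2)+\pi(1+2M)j_1+(2Q+4\pi\beta M)j_2,\\
x&=2m_1^2+\frac{(m_2-2\beta m_1)^2}{\eta}+\tfrac12(j_1+2\beta j_2)^2+\eta j_2^2 .
\end{aligned} \tag{25}
$$

Dropping the pseudospin terms recovers the known $M\to0$ limit of the TLL1 phase, with transverse exponent 2 and longitudinal exponent $1/2$ [2].

The neutral tower $\mathbf j=(1,0)$ has wavenumber $\pi(1+2M)$ and exponent $x_5=\frac12$. The neutral tower $\mathbf j=(1,-1)$ has $k\to\pi-2Q$, twice the soft spinon momentum. These are the two Friedel wavenumbers reported for this region in Ref. [2]. The Jordan-Wigner theory can also accommodate both, so their observation did not distinguish the two theories.

The difference appears in the towers with $\mathbf j=0$, whose momenta are exactly $0$ or $\pi$. To see which observables couple to them, we compute their parity under the site reflection $l\to-l$ from Eqs. (5) and (11).

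- Reversing the singlets gives $(-1)^{(L-N)/2}$.
- The factor $\exp(ik_c\sum_jy_j)$ gives $(-1)^{N/2}$, since half of the positions are odd.
- The factor $\zeta^{y_1}$ gives $\zeta$, since $y_N-y_1$ is odd.
- The remaining factors are invariant when $D=I=0$.

As $L/2$ is even, the parity is $\zeta=(-1)^w$.

The operator $s^+_0$ is even under this reflection, so it couples to $\mathbf m=(1,0)$. The dimer operator $d_l=\mathbf s_l\cdot(\mathbf s_{l+1}-\mathbf s_{l-1})$ is odd at $l=0$, so it couples to $\mathbf m=(0,\pm1)$. All these towers have $k=\pi$. The correlation functions therefore contain the terms

$$
\langle s^+_0s^-_r\rangle\ni\frac{(-1)^r}{r^{x_\perp}},\qquad
\langle d_0d_r\rangle\ni\frac{(-1)^r}{r^{x_{\rm d}}}, \tag{26}
$$

with $x_\perp\to2+4\beta^2/\eta$ and $x_{\rm d}\to1/\eta$ as $M\to0$. In this limit every transverse exponent is at least 2, so the longitudinal correlation dominates.

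The integer structure of Eq. (25) persists at finite $M$. The towers correspond to the operators $\exp(i\sqrt\pi\,\mathbf m\cdot\boldsymbol\theta+i\sqrt{4\pi}\,\mathbf j\cdot\boldsymbol\phi)$ of two pairs of dual bosonic fields. Reflection keeps $\mathbf m$ and reverses $\mathbf j$, so it forbids terms $\partial\phi\,\partial\theta$ in the Hamiltonian. Diagonalizing the remaining quadratic form gives

$$
x=\tfrac12\,\mathbf m^T\mathcal K^{-1}\mathbf m+2\,\mathbf j^T\mathcal K\,\mathbf j,\qquad
\lim_{M\to0}\mathcal K=\begin{pmatrix}1/4&\beta/2\\ \beta/2&\beta^2+\eta/2\end{pmatrix}, \tag{27}
$$

with $\mathcal K$ symmetric and positive definite. Let $x_Q=2\mathcal K_{22}$ be the longitudinal exponent for $\mathbf j=(0,1)$. Since $x_5=2\mathcal K_{11}$, inverting $\mathcal K$ gives the parameter-free relation

$$
x_\perp/x_{\rm d}=x_Q/x_5, \tag{28}
$$

which holds throughout the phase.

### B. Lifshitz point

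We have not calculated the spinon values of $\eta$ and $\beta$ for general $J_2/J_1$. They can, however, be found in the limit $Q\to0$, taken after $M\to0$.

Near the Lifshitz point the dispersion is proportional to $(p^2-Q^2)^2$, with $p$ measured from $k_c$. At $Q=0$, the threshold equation outside the interaction range is $\partial_r^4f=0$. The short-range interaction selects a two-dimensional space of cubic polynomials. Without further fine tuning, this space contains no nonzero polynomial of degree at most one. It then has a basis $r^2+O(r)$, $r^3+O(r)$. On the scale $r\sim1/Q$ this imposes

$$
f(0)=f'(0)=0, \tag{29}
$$

whatever the microscopic interaction is.

For equal valleys the equation is $\partial_r^2(\partial_r^2-4Q^2)f=0$. Its solution is $f=r-(1-e^{-2Qr})/2Q$, so $a_\parallel\simeq1/2Q$.

For opposite valleys the equation is $(\partial_r^2+Q^2)^2f=0$, with solution

$$
f=V\left(r\cos Qr-Q^{-1}\sin Qr\right)+V'r\sin Qr .
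$$

Proceeding as in Sec. IV A gives $Qa_0\to0$ and $a_\perp e^{2\pi i\beta}\simeq i/2Q$. Hence

$$
\Delta\to1,\qquad\beta\to\tfrac14 . \tag{30}
$$

The lattice result (20) has the same limit at $J_2/J_1\to1/4$, as it should. For the spinon liquid, Eq. (30) gives

$$
x_5=\tfrac12,\qquad x_{\rm d}=1,\qquad x_Q=\tfrac98,\qquad x_\perp=\tfrac94 . \tag{31}
$$

This argument does not fix the side from which the spinon $\Delta$ approaches 1. If it does so from above, an exponentially small pseudospin gap opens very near this point. Equation (31) then applies at distances below the corresponding correlation length.

## VI. Inequivalence of the two phases

Consider a continuous path of short-range Hamiltonians that conserve $S^z$ and are invariant under translation and reflection. Suppose that the system remains a stable two-component TLL along the path. The magnetization may vary.

The towers form a lattice $\Lambda\cong\mathbb Z^4$. Reflection acts on $\Lambda$ by an integer matrix $R$, and $\delta S^z$ is an integer-valued function on it. Neither can change along the path. The momenta vary continuously and satisfy $k(R\lambda)=-k(\lambda)$. A tower with $R\lambda=\lambda$ therefore has $k=0$ or $\pi$, and this value cannot change either. It follows that

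$$
\mathcal G=\left\{\big(\delta S^z(\lambda)\bmod2,\ k(\lambda)\big):R\lambda=\lambda\right\} \tag{32}
$$

is an invariant of the phase.

In Eq. (11), reflection reverses $p$ and maps $\sigma_j$ to $-\sigma_{N+1-j}$, which leaves the hopping phase $2\vartheta$ unchanged. Thus $R(\delta N,D,I,w)=(\delta N,-D,-I,w)$, and the fixed towers are those with $D=I=0$.

For magnons, Eq. (15) then forces $\delta N$ and $w$ to be even, so $k=0$. For spinons, $\delta S^z$ and $w$ are arbitrary and $k=\pi(\delta S^z+w)$. We obtain

$$
\mathcal G_{\rm m}=\{(0,0)\},\qquad
\mathcal G_{\rm s}=\{(0,0),\,(0,\pi),\,(1,0),\,(1,\pi)\}. \tag{33}
$$

**The two liquids cannot be connected without a phase transition or the breaking of one of these symmetries.** This conclusion is independent of $\eta$ and $\beta$. The dilute limit was needed only to evaluate a discrete quantity, so the conclusion holds at finite density as well.

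The argument also excludes a description of the low-field liquid by two Jordan-Wigner Fermi seas, for any matrix $A$. In that theory a reflection-invariant tower has equal numbers of added fermions at $k_l$ and $-k_l$, and likewise at $k_s$ and $-k_s$. Its charge is even and its momentum is zero, so $\mathcal G=\mathcal G_{\rm m}$.

## VII. Concluding remarks

We have shown that the two-component liquids bordering the fully polarized phase and the dimer phase of the zigzag ladder are distinct. The first is described by the theory of Ref. [2], whose parameters we have determined at saturation. The second is described by Eqs. (25)–(27). The matrices $A$ and $\mathcal K$ away from the dilute limits, and the spinon scattering lengths away from the Lifshitz point, remain to be computed.

The distinction can be tested on finite rings. The tower energy is a positive quadratic form with no cross terms between $(D,I)$ and $(\delta N,w)$. In the TLL2$_{\rm s}$ phase, the lowest state of every $S^z$ sector of a large ring therefore has $D=I=0$ and momentum $0$ or $\pi$. In the TLL2$_{\rm m}$ phase, $D=0$ is impossible for an odd number of magnons. The lowest level in such a sector is a pair of states with opposite incommensurate momenta.

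For quasi-one-dimensional compounds, Ref. [2] proposed that both regions develop fan order. We find that the slowest-decaying spin correlation is longitudinal near the lower critical field, and also near saturation for $0.356<J_2/J_1<1.116$. For sufficiently weak and unfrustrated interladder coupling, we therefore expect the first instability on cooling in these regimes to be a collinear spin-density wave.
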